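\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\la}{\longrightarrow}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Holomorphic one-forms on compact complex threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32J17; Secondary 32J18, 32C35}
\keywords{Hodge numbers, non-K\"ahler manifolds}

\begin{abstract}
Let $X$ be a compact complex manifold of dimension $n$. For $n\leq 2$ one has
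$h^{1,0}(X)\leq h^{0,1}(X)$, and Stelzig asked whether $h^{1,0}$ can be bounded in terms of
$h^{0,1}$ in each fixed dimension. We show that it cannot as soon as $n\geq 3$: every pair of
nonnegative integers is the pair $(h^{1,0},h^{0,1})$ of a simply connected compact complex
threefold. Moreover, we determine all possible values of these two numbers together with the
number of closed holomorphic one-forms. Finally we show that a threefold with many nonclosed
one-forms is bimeromorphic to a fibration over a curve whose general fiber is bimeromorphic to a
torus.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines which pairs of integers occur as the Hodge numbers
$h^{1,0}(X)=\dim H^0(X,\Omega^1_X)$ and $h^{0,1}(X)=\dim H^1(X,\OO_X)$ of a compact complex
manifold $X$ of given dimension $n\geq 3$. The two numbers are bimeromorphic invariants, and they
are equal if $X$ is K\"ahler. Their difference is the simplest measure of the failure of Hodge
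symmetry.

On curves and surfaces every holomorphic one-form is closed. Closed forms give classes in
$H^1(X,\OO_X)$ by conjugation, and hence $h^{1,0}\leq h^{0,1}$. For surfaces Kodaira showed that
$h^{0,1}-h^{1,0}$ is $0$ or $1$~\cite[IV.2]{BHPV04}. In dimension three $h^{0,1}-h^{1,0}$ can be
arbitrarily large, since the twistor space of a compact self-dual four-manifold $W$ has
$h^{1,0}=0$ and $h^{0,1}=b_1(W)$~\cite{ES93}.

Less is known in the opposite direction, which requires forms that are not closed. The classical
examples are parallelizable. The Iwasawa threefold has $(h^{1,0},h^{0,1})=(3,2)$~\cite{Na75}, and
the quotient of $\mathrm{SL}_2(\CC)$ by a cocompact lattice with finite abelianization has
$(3,0)$~\cite{Ak97}. However, on a parallelizable manifold $h^{1,0}$ is just the dimension. In his
survey of the cohomological invariants of complex manifolds, Stelzig asks whether in a given
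dimension there is a universal upper bound for $h^{1,0}$ in terms of $h^{0,1}$, and how large
$h^{1,0}-h^{0,1}$ can be on a threefold~\cite[\S 2.1, footnote]{St25}. I am not aware of an
earlier threefold on which this difference exceeds $3$.

Theorem~\ref{main} answers both questions. Given a compact Riemann surface $C$ of genus $g$ and
two arbitrary divisors $L$ and $M$ on it, the theorem produces a threefold $X$ with
$\pi_1(X)\cong\pi_1(C)$, $h^{1,0}(X)=g+h^0(L)$ and $h^{0,1}(X)=g+h^0(M)$. In particular there are
simply connected threefolds with $H^1(X,\OO_X)=0$ and any prescribed number of independent
holomorphic one-forms.

As applications, Corollary~\ref{triples} lists, for every $n\geq 3$, all possible values of
$h^{1,0}$, $h^{0,1}$ and the number of closed holomorphic one-forms, and
Corollary~\ref{quadruples} adds the first Betti number to the list when $n\geq 7$. Our threefolds
are fibered over a curve by two-dimensional tori. Proposition~\ref{structure} shows that
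this is essentially forced.

The construction starts from a flat bundle of tori. Such bundles are an old source of non-K\"ahler
manifolds~\cite{Bl56,Na75}. Their one-forms are sections of a flat vector bundle, and we need this
flat bundle to have a very positive line subbundle. The flat bundle of a projective structure has
one, as Gunning showed~\cite{Gu67}. We use the projective structure given by the involutions of a
hyperelliptic Schottky group~\cite{Ke80}, chosen so that the monodromy lies in $\GL_2(\ZZ)$.
Because this monodromy is real, the same subbundle contributes to $h^{1,0}$ and to $h^{0,1}$. The
two contributions are then separated by twisting with a character of order six. As in the formula
of Chevalley and Weil~\cite{CW34}, a character and its conjugate give different local corrections
to the degree.

\section{Preliminaries}

All manifolds are connected. For a compact complex manifold $X$ we denote by $c(X)$ the dimension
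of the space of closed holomorphic one-forms, that is, the Bott--Chern number $h^{1,0}_{BC}(X)$,
and by $a(X)$ the algebraic dimension. For two positive functions, $f\asymp g$ means that $f/g$
and $g/f$ are bounded. We recall the classical inequalities in degree one.

\begin{lemma}\label{inequalities}
Every compact complex manifold satisfies
\[
c\leq h^{1,0},\qquad 2c\leq b_1\leq c+h^{0,1}.
\]
In particular $c\leq h^{0,1}$.
\end{lemma}
\begin{proof}
The first inequality is trivial. The sequence $0\to\CC\to\OO_X\to d\OO_X\to 0$ gives an exact
sequence
\[
0\la H^0(X,d\OO_X)\la H^1(X,\CC)\la H^1(X,\OO_X),
\]
and hence the last one. If $\omega$, $\omega'$ are closed holomorphic one-forms and
$\omega-\overline{\omega'}=d\psi$, then $\psi$ is pluriharmonic and therefore constant. Hence
$\omega=\omega'=0$, which gives $2c\leq b_1$.
\end{proof}

\begin{lemma}[Burns~\cite{Bu74}, Freitag~\cite{Fr71}, Steenbrink~\cite{Ste77}]\label{quotient}
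Let $Y$ be a normal complex space with quotient singularities and let $\mu\colon X\la Y$ be a
resolution which is an isomorphism over the smooth locus $Y_{\mathrm{reg}}$. Then
\begin{enumerate}
\item $\mu_*\OO_X=\OO_Y$ and $R^i\mu_*\OO_X=0$ for $i>0$.
\item Every holomorphic form on $Y_{\mathrm{reg}}$ extends holomorphically to $X$.
\end{enumerate}
\end{lemma}

Throughout the paper we put
\[
\zeta=e^{2\pi i/6},\qquad R=\ZZ[\zeta],\qquad A=\CC^2/R^2 .
\]
The group $\GL_2(R)$ acts faithfully on the torus $A$. Vectors are columns, $v=(v_1,v_2)^{\top}$
is the coordinate on $\CC^2$, and $m^{\vee}$ is the inverse transpose of a matrix $m$.

Let $C$ be a compact Riemann surface, $T\subset C$ a nonempty finite set and $U=C-T$. Let
$\tilde U\la U$ be the universal cover and $\Pi$ its group of deck transformations.

\begin{definition}
A homomorphism $\rho\colon\Pi\la\GL_2(R)$ is called \emph{admissible} if its local monodromy
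around each point of $T$ has finite order. In this case $B(\rho)$ denotes the vector space of
holomorphic maps $w\colon\tilde U\la\CC^2$ such that
\begin{enumerate}
\item $w(\gamma \xi)=\rho(\gamma)w(\xi)$ for all $\gamma\in\Pi$ and $\xi\in\tilde U$,
\item each branch of $w$ is bounded near each point of $T$.
\end{enumerate}
\end{definition}
A branch of $w$ near a point of $T$ becomes single valued on a finite cover of a punctured disc,
and (2) says that it extends holomorphically over the puncture of that cover. If $\rho$ is
admissible, then so is its complex conjugate $\bar\rho$.

\begin{definition}\label{threefold}
Let $\rho$ be admissible. Let $\Pi$ act on $\tilde U\times A$ by
$\gamma(\xi,v)=(\gamma\xi,\rho(\gamma)^{\vee}v)$, and let $X^{\circ}\la U$ be the quotient. Let
$P\in T$ and let $r$ be the order of the local monodromy at $P$. Over a punctured disc around $P$
with coordinate $t=\tau^r$, the bundle $X^{\circ}$ is $(\Delta^*\times A)/\ZZ_r$. Here $\Delta$ is
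the $\tau$-disc, and a generator of $\ZZ_r$ acts by
\[
(\tau,v)\longmapsto (e^{2\pi i/r}\tau,\,m^{\vee}v),
\]
where $m$ is the local monodromy. Gluing in $(\Delta\times A)/\ZZ_r$ for every $P\in T$ we obtain
a compact normal complex space $Y_{\rho}$ with quotient singularities. We denote by $X_{\rho}$ a
resolution of $Y_{\rho}$ which is an isomorphism over the smooth locus.
\end{definition}
Thus $X_{\rho}$ is a compact complex threefold, fibered over $C$, which contains $X^{\circ}$ as the
complement of finitely many fibers. Since $m$ has order exactly $r$, the action of $\ZZ_r$ on
$\Delta\times A$ is free outside a subset of codimension at least two.

\section{From Curves to Threefolds}

Our main result transfers the sections of two independent line bundles on a curve to the two Hodge
groups of degree one of a threefold.

\begin{theorem}\label{main}
Let $C$ be a compact Riemann surface of genus $g$ and let $L$, $M$ be any two divisors on $C$.
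Then there is a compact complex threefold $X$ and a holomorphic map $f\colon X\la C$ with general
fiber $A$ such that
\begin{enumerate}
\item $h^{1,0}(X)=g+h^0(C,\OO_C(L))$,
\item $h^{0,1}(X)=g+h^0(C,\OO_C(M))$,
\item $f_*\colon\pi_1(X)\la\pi_1(C)$ is an isomorphism, and $c(X)=g$.
\end{enumerate}
\end{theorem}

We prove it in section 4. First we derive its consequences.

\begin{corollary}\label{triples}
Let $n\geq 3$ and let $p$, $q$, $c$ be nonnegative integers. There is a compact complex manifold
$X$ of dimension $n$ with
\[
h^{1,0}(X)=p,\qquad h^{0,1}(X)=q,\qquad c(X)=c
\]
if and only if $c\leq\min\{p,q\}$. If $c=0$, then $X$ can be taken simply connected. In
particular, in dimension $n$ no function of $h^{0,1}$ is an upper bound for $h^{1,0}$.
\end{corollary}
\begin{proof}
The condition is necessary by Lemma~\ref{inequalities}. Conversely, let $C$ be a curve of genus
$c$ and $P\in C$. The number $h^0(C,\OO_C(kP))$ is zero for $k<0$, is unbounded, and grows by at
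most one when $k$ grows by one. Hence it takes every nonnegative value. Choose $L$ and $M$ with
$h^0(L)=p-c$ and $h^0(M)=q-c$, and take the product of the threefold of Theorem~\ref{main} with
$\PP^{n-3}$.
\end{proof}

\begin{corollary}\label{quadruples}
Let $n\geq 7$. Four nonnegative integers are the invariants $h^{1,0}$, $h^{0,1}$, $b_1$, $c$ of a
compact complex manifold of dimension $n$ if and only if they satisfy the inequalities of
Lemma~\ref{inequalities}.
\end{corollary}
\begin{proof}
Let $(p,q,b,c)$ satisfy the inequalities and put $e=b-2c$. Then $e$, $p-c$ and $q-c-e$ are
nonnegative. All four invariants are additive under products. A curve of genus $c$ has invariants
$(c,c,2c,c)$. The twistor space of a conformally flat metric on the connected sum of $e$ copies of
$S^1\times S^3$ is a threefold with invariants $(0,e,e,0)$~\cite{ES93}. By
Corollary~\ref{triples} there is a threefold with invariants $(p-c,q-c-e,0,0)$. Take the product
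of these three manifolds with $\PP^{n-7}$.
\end{proof}

\begin{example}\label{example}
Let $C=\PP^1$, $\deg L=p-1\geq 0$ and $\deg M=-1$. Then $X$ is simply connected,
$H^1(X,\OO_X)=0$, and $X$ carries $p$ independent holomorphic one-forms. No nonzero combination of
them is closed. Hence the differential $E_1^{1,0}\la E_1^{2,0}$ of the Fr\"olicher spectral
sequence has rank $p$.
\end{example}

The next proposition explains why such examples have to be sought among torus fibrations over
curves. It is not used in the proof of Theorem~\ref{main}. For algebraic reductions we refer
to~\cite{Ue75}, and for the classification of surfaces to~\cite[VI]{BHPV04}.

\begin{proposition}\label{structure}
Let $X$ be a compact complex threefold with $h^{1,0}(X)\geq 4$ and $h^{1,0}(X)\geq c(X)+2$. Then
$a(X)=1$ and the general fiber of an algebraic reduction of $X$ is bimeromorphic to a
two-dimensional torus. This holds in particular if $h^{1,0}(X)-h^{0,1}(X)\geq 4$.
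\end{proposition}
\begin{proof}
Four one-forms on a threefold are linearly dependent over the field of meromorphic functions, and
hence $a(X)>0$. If $a(X)=3$, then $X$ is bimeromorphic to a projective manifold and all its
holomorphic forms are closed, contrary to the assumption. The numbers $h^{1,0}$ and $c$ are
bimeromorphic invariants. So we may assume that the algebraic reduction is a holomorphic map
$f\colon X\la S$ with connected fibers onto a projective manifold of dimension $1$ or $2$. Let
$S^{\circ}$ be the open set over which $f$ is smooth, and let $F_s=f^{-1}(s)$. The fibers have
dimension $3-\dim S$ outside a finite set $Z\subset S$, which is empty if $\dim S=1$.

\textit{Step 1. The fibers.} For every line bundle $\mathcal{N}$ on $X$ the sheaf
$f_*\mathcal{N}$ has rank at most one. Otherwise two generically independent sections of an ample
twist of it would give a meromorphic function on $X$ which is not constant on the fibers. Applying
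this to the powers of $K_X$, we see that the very general fiber has Kodaira dimension at most $0$.
The Kodaira dimension and the Hodge numbers of curves and surfaces are constant in smooth
families. By the classification, one of the following holds for all $s\in S^{\circ}$.
\begin{enumerate}
\item $F_s$ is bimeromorphic to a two-dimensional torus.
\item $F_s$ is bimeromorphic to a ruled surface over a curve of genus at least $2$.
\item $h^{1,0}(F_s)\leq 1$.
\end{enumerate}
In case (2) the image of $f^*f_*\Omega^1_{X/S}\la\Omega^1_{X/S}$ has rank one. Its double dual is
a line bundle $\mathcal{N}$ such that $f_*\mathcal{N}$ has rank at least two, which is impossible.
It remains to exclude (3). Let $V\subset H^0(X,\Omega^1_X)$ be the space of forms whose pullback
to every smooth fiber is zero.

\textit{Step 2. The forms in $V$ are closed.} Let $\omega\in V$. Over $S^{\circ}$ we have
$\omega=f^*\eta$ with $\eta$ holomorphic, because the fibers are compact and connected. Let
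$s\in S-Z$. Choose a germ of submanifold $S'\subset X$ of dimension $\dim S$ which meets $F_s$ in
an isolated point. Then $S'$ is finite over a neighborhood of $s$, and the trace of
$\omega|_{S'}$ is a holomorphic extension of a nonzero constant multiple of $\eta$. Hence $\eta$
extends to $S-Z$, and by Hartogs' theorem to $S$. Since $S$ is projective, $\eta$ is closed.

\textit{Step 3. In case} (3) \textit{the space $V$ has codimension at most one.} We may assume
that $h^{1,0}(F_s)=1$. Then $F_s$ is an elliptic curve, or it is bimeromorphic to an elliptic
ruled, a bielliptic or a primary Kodaira surface. In each case its Albanese map is a surjection
onto an elliptic curve, and its one-forms are pulled back from this curve. Let
$\omega\in H^0(X,\Omega^1_X)$. The periods of $\omega|_{F_s}$ are either all zero or form a
lattice in $\CC$. Let $\nu(s)$ be zero in the first case and the covolume of the lattice in the
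second.

Over a small ball in $S^{\circ}$ identify the groups $H^1(F_s,\CC)$ with each other, and let
$\kappa(s)$ be the class of $\omega|_{F_s}$. By Cartan's formula, the derivative of $\kappa$ along
a vector field on the ball is represented by $(\iota_{\theta}d\omega)|_{F_s}$, where $\theta$ is a
smooth lift of the field, of the same type. This is zero if $\theta$ has type $(0,1)$. If $\theta$
has type $(1,0)$, it is a closed $(1,0)$-form on $F_s$, and hence holomorphic. Therefore $\kappa$
is holomorphic, and where it is nonzero its derivatives are multiples of it. It follows that
$\kappa(s)=\lambda(s)\kappa_0$ with $\lambda$ holomorphic and $\kappa_0$ constant. So $\nu$ is
locally a nonnegative constant multiple of $|\lambda|^2$, and it is plurisubharmonic on
$S^{\circ}$.

Fix a Hermitian form $h$ on $X$. The areas of the compact curves in $X$ have a positive lower
bound. Integrating along the fibers of the Albanese map of $F_s$, we get constants $k_1$, $k_2$,
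independent of $s$, such that
\[
\nu(s)\leq k_1\int_{F_s} i\,\omega\wedge\bar\omega\wedge h^{\dim F_s-1}
\leq k_2\operatorname{vol}_h(F_s).
\]
The volumes of the fibers of a proper equidimensional map are locally bounded on the
base~\cite{Ki71}. Hence $\nu$ is bounded near every point of $S-Z$ and extends to a
plurisubharmonic function on $S-Z$. It extends across $Z$ as well, since $Z$ has codimension two.
As $S$ is compact, $\nu$ is constant. Thus a form whose pullback to one smooth fiber is zero
belongs to $V$, and Step 3 follows.

By Steps 2 and 3, case (3) would give $h^{1,0}(X)\leq c(X)+1$. Hence (1) holds. The last assertion
follows from $c(X)\leq h^{0,1}(X)$.
\end{proof}

The last two lemmas of this section compute the invariants of the threefolds of
Definition~\ref{threefold}.

\begin{lemma}\label{hodge}
Let $\rho$ be admissible and let $g$ be the genus of $C$. Then
\[
h^{1,0}(X_{\rho})=g+\dim B(\rho),\qquad h^{0,1}(X_{\rho})=g+\dim B(\bar\rho).
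\]
\end{lemma}
\begin{proof}
By Lemma~\ref{quotient}, the holomorphic one-forms on $X_{\rho}$ are those on the smooth locus of
$Y_{\rho}$. The local groups $\ZZ_r$ act freely in codimension one. Hence by Hartogs' theorem
these are the $\Pi$-invariant holomorphic one-forms on $\tilde U\times A$ which extend
holomorphically to each of the charts $\Delta\times A$.

Since $A$ is compact, a holomorphic one-form on $\tilde U\times A$ can be written uniquely as
\[
\eta+w^{\top}dv,
\]
where $\eta$ is a holomorphic one-form on $\tilde U$ and $w\colon\tilde U\la\CC^2$ is holomorphic.
It is invariant if and only if $\eta$ comes from $U$ and
$w(\gamma\xi)^{\top}\rho(\gamma)^{\vee}=w(\xi)^{\top}$, that is,
$w(\gamma\xi)=\rho(\gamma)w(\xi)$. It extends to a chart $\Delta\times A$ if and only if $\eta$
and $w$ are holomorphic in $\tau$. The $\ZZ_r$-invariant holomorphic one-forms on $\Delta$ are the
pullbacks of the holomorphic one-forms in $t=\tau^r$. Therefore
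\[
H^0(X_{\rho},\Omega^1)\cong H^0(C,\Omega^1_C)\oplus B(\rho).
\]

Again by Lemma~\ref{quotient}, $H^1(X_{\rho},\OO)=H^1(Y_{\rho},\OO)$. Let
$\pi\colon Y_{\rho}\la C$ be the projection. We have $\pi_*\OO=\OO_C$ and $H^2(C,\OO_C)=0$, so the
Leray spectral sequence gives an exact sequence
\[
0\la H^1(C,\OO_C)\la H^1(Y_{\rho},\OO)\la H^0(C,R^1\pi_*\OO)\la 0 .
\]
The classes of $d\bar v_1$ and $d\bar v_2$ are a basis of $H^1(A,\OO_A)$. Hence a section of
$R^1\pi_*\OO$ over $U$ is an invariant expression $w^{\top}d\bar v$ with
$w\colon\tilde U\la\CC^2$ holomorphic. Now invariance means that
$w(\gamma\xi)=\bar\rho(\gamma)w(\xi)$. Over the disc around a point of $T$ the sections of
$R^1\pi_*\OO$ are
\[
H^1(\Delta\times A,\OO)^{\ZZ_r}=\bigl(\OO(\Delta)\otimes H^1(A,\OO_A)\bigr)^{\ZZ_r}.
\]
So $R^1\pi_*\OO$ has no torsion, and a section over $U$ extends if and only if $w$ is holomorphic
in $\tau$. Therefore $H^0(C,R^1\pi_*\OO)\cong B(\bar\rho)$.
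\end{proof}

\begin{lemma}\label{fundamental}
Suppose that the image of the admissible homomorphism $\rho$ contains the scalar matrix $\zeta$.
Then $\pi_1(X_{\rho})\la\pi_1(C)$ is an isomorphism and $c(X_{\rho})=g$.
\end{lemma}
\begin{proof}
The zero section of $X^{\circ}\la U$ gives a decomposition $\pi_1(X^{\circ})=R^2\rtimes\Pi$, in
which $\Pi$ acts on $R^2$ through $\rho^{\vee}$. This group surjects onto $\pi_1(X_{\rho})$,
because $X_{\rho}-X^{\circ}$ is a proper analytic subset of a manifold. The zero section extends
to a section of $Y_{\rho}\la C$, and its strict transform gives a section
$\sigma\colon C\la X_{\rho}$.

Let $\Lambda$ be the image of $R^2$ in $\pi_1(X_{\rho})$. We use the hypothesis in the following
form, which is how it is to be understood and how it is verified in section 4: $\zeta=\rho(\gamma)$
for some $\gamma$ in the kernel of $\Pi\la\pi_1(C)$. Such a $\gamma$ becomes trivial in
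$\pi_1(X_{\rho})$, since the map $\Pi\la\pi_1(X_{\rho})$ factors through $\sigma_*$. Hence
$\ell$ and $\zeta^{-1}\ell$ have the same image in $\Lambda$ for every $\ell\in R^2$. But
$1-\zeta^{-1}=\zeta$ is a unit of $R$, and therefore $\Lambda$ is trivial. It follows that
$\sigma_*$ is surjective. As $\sigma$ is a section, $\sigma_*$ is an isomorphism, inverse to the
map in the statement.

Thus $b_1(X_{\rho})=2g$, and $c(X_{\rho})\leq g$ by Lemma~\ref{inequalities}. The forms pulled
back from $C$ give equality.
\end{proof}

\section{Proof of Theorem~\ref{main}}

By Lemmas~\ref{hodge} and~\ref{fundamental} it suffices to find an admissible $\rho$ with
$B(\rho)\cong H^0(C,\OO_C(L))$ and $B(\bar\rho)\cong H^0(C,\OO_C(M))$, such that
$\zeta=\rho(\gamma)$ for some $\gamma$ in the kernel of $\Pi\la\pi_1(C)$. We begin with a
multivalued function on the line which has integral monodromy, is bounded near its branch points,
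and vanishes at infinity. With unitary monodromy this would contradict the maximum principle.

\begin{lemma}\label{function}
There are a set $\Sigma\subset\CC$ of eight points, a homomorphism
\[
\rho_0\colon\pi_1(\CC-\Sigma)\la\GL_2(\ZZ),
\]
and a nowhere vanishing $\rho_0$-equivariant holomorphic map $y$ from the universal cover of
$\CC-\Sigma$ to $\CC^2$, with the following properties. Here $x$ is the coordinate on $\CC$.
\begin{enumerate}
\item At each point of $\Sigma$ the local monodromy has order two, and every branch of $y$
satisfies $|y|\asymp 1$.
\item At infinity the local monodromy is trivial, and every branch of $y$ satisfies
$|y|\asymp|x|^{-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $j=1,\ldots,4$ put $a_j=3j$ and
\[
\sigma_j=\begin{pmatrix} a_j & 1-a_j^2\\ 1 & -a_j\end{pmatrix}\in\GL_2(\ZZ).
\]
This matrix has trace $0$ and determinant $-1$. So its eigenvalues are $1$ and $-1$, and
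$\sigma_j^2=1$. It acts on $\PP^1$ by
\[
z\longmapsto a_j+\frac{1}{z-a_j},
\]
and exchanges the inside and the outside of the circle $|z-a_j|=1$. The four closed discs bounded
by these circles are disjoint. Let $\Phi\subset\PP^1$ be the complement of the four open discs and
let $\Gamma\subset\GL_2(\ZZ)$ be the group generated by the $\sigma_j$.

By Klein's combination theorem~\cite[VII.A]{Ma88}, $\Gamma$ is the free product of the four
groups $\langle\sigma_j\rangle$. It acts faithfully and properly discontinuously on the domain
$\Omega=\bigcup_{\gamma\in\Gamma}\gamma\Phi$, with fundamental region $\Phi$. The quotient
$\Omega/\Gamma$ is obtained from $\Phi$ by identifying $a_j+e^{i\theta}$ with $a_j+e^{-i\theta}$.
This closes up each of the four holes of $\Phi$, and hence $\Omega/\Gamma$ is a compact Riemann
surface of genus zero. The points with nontrivial stabilizer are those in the orbits of the eight
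points $a_j\pm1$, and each such stabilizer is generated by a conjugate of some $\sigma_j$.

Let $x\colon\Omega\la\Omega/\Gamma=\PP^1$ be the quotient map, normalized by $x(\infty)=\infty$.
It is unramified over $\infty$. Let $\Sigma\subset\CC$ be the set of its eight branch values and
$Q(x)=\prod_{s\in\Sigma}(x-s)$. The inverse $z=z(x)$ is a holomorphic function on the universal
cover of $\CC-\Sigma$, and its derivative $z'=dz/dx$ has no zeros. Choose branches of the roots
and put
\begin{equation}\label{y}
y=(z')^{-1/2}\,Q^{-1/4}\begin{pmatrix} z\\ 1\end{pmatrix}.
\end{equation}
A deck transformation replaces $z$ by $(\alpha z+\beta)/(\delta z+\epsilon)$ for some
$m=\left(\begin{smallmatrix}\alpha&\beta\\ \delta&\epsilon\end{smallmatrix}\right)\in\Gamma$, and
it replaces $z'$ by $\det(m)(\delta z+\epsilon)^{-2}z'$. Therefore it replaces $y$ by
$\lambda my$, where $\lambda^4=1$. The two components of $y$ are linearly independent, so this
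defines a homomorphism $\rho_0\colon\pi_1(\CC-\Sigma)\la\GL_2(\CC)$ for which $y$ is equivariant.

Let $s\in\Sigma$ and write $x-s=\tau^2$. Each branch of $z$ near $s$ is a holomorphic function of
$\tau$ with $dz/d\tau\neq 0$ at $\tau=0$. Hence, up to holomorphic units, $(z')^{-1/2}$ is
$\tau^{1/2}$ and $Q^{-1/4}$ is $\tau^{-1/2}$. So the corresponding branch of $y$ is holomorphic in
$\tau$ and $y(0)\neq 0$. Its local monodromy is given by
\[
y(-\tau)=\lambda m\,y(\tau),
\]
where $m\in\Gamma$ is the involution that fixes $z(0)$. Putting $\tau=0$ we find that
$\lambda^{-1}$ is an eigenvalue of $m$. Hence $\lambda=\pm1$, and the local monodromy $\pm m$ is
an element of order two of $\GL_2(\ZZ)$. This proves (1). Since $\pi_1(\CC-\Sigma)$ is generated
by loops around the points of $\Sigma$, it also shows that $\rho_0$ takes values in $\GL_2(\ZZ)$.

One branch of $z$ has a simple pole at $x=\infty$. For this branch $z'$ is holomorphic and nonzero
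at infinity, and $Q^{-1/4}$ is $x^{-2}$ times a unit. By \eqref{y}, $xy$ is single valued,
holomorphic and nonzero at infinity. The other branches of $y$ are obtained from this one by
constant invertible matrices. This proves (2).
\end{proof}

We now pull $y$ back to $C$ and twist it. Choose a divisor $H$ on $C$ of degree so large that
$H+L-2M$, $H-2L+M$ and $2H$ are very ample. Let $\varphi\colon C\la\PP^1$ be the map given by a
base point free pencil in $|2H|$, and let $D=\varphi^*(\infty)$, so that $D\sim 2H$. Choose
general members
\[
E_1\in|H+L-2M|,\qquad E_2\in|H-2L+M|,\qquad E_3\in|2H| .
\]
They are nonempty, reduced, pairwise disjoint and disjoint from
$\varphi^{-1}(\Sigma\cup\{\infty\})$. We have
\begin{gather}
2E_1+4E_2+3E_3\sim 12H-6L\sim 6(D-L),\label{first}\\
E_1+E_2+E_3\sim 4H-L-M\sim 2D-L-M.\label{second}
\end{gather}
By \eqref{first} there is a meromorphic function $G$ on $C$ with
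\begin{equation}\label{divisor}
\tfrac16\dv(G)=L-D+\tfrac13E_1+\tfrac23E_2+\tfrac12E_3 .
\end{equation}

Let $T$ be the union of $\varphi^{-1}(\Sigma\cup\{\infty\})$ and the support of $\dv(G)$, and let
$U$, $\tilde U$, $\Pi$ be as in section 2. Pulling back $y$ and $\rho_0$ by
$\varphi\colon U\la\CC-\Sigma$ we get a homomorphism $\rho_1\colon\Pi\la\GL_2(\ZZ)$ and a nowhere
vanishing $\rho_1$-equivariant holomorphic map $y_1\colon\tilde U\la\CC^2$. Let $u$ be a sixth
root of $G$ on $\tilde U$. Then $u(\gamma\xi)=\chi(\gamma)u(\xi)$ for a character
$\chi\colon\Pi\la\langle\zeta\rangle$. If $t$ is a local coordinate at $P\in T$, then by
Lemma~\ref{function} all branches satisfy
\begin{equation}\label{orders}
|y_1|\asymp|t|^{\mult_PD},\qquad |u|\asymp|t|^{\ord_P(G)/6}.
\end{equation}
Put
\[
\rho=\chi\rho_1\colon\Pi\la\GL_2(R).
\]
The local monodromies of $\rho_1$ have order at most two, and hence $\rho$ is admissible. Since
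$\rho_1$ is real, $\bar\rho=\chi^{-1}\rho_1$.

\medskip
\textit{Claim:} For $\varepsilon=\pm1$, the map $\psi\mapsto\psi\,u^{\varepsilon}y_1$ is an
isomorphism
\[
H^0\Bigl(C,\OO_C\bigl(D+\bigl\lfloor\tfrac{\varepsilon}{6}\dv(G)\bigr\rfloor\bigr)\Bigr)
\cong B(\chi^{\varepsilon}\rho_1).
\]

Let $w\in B(\chi^{\varepsilon}\rho_1)$. An element $\gamma\in\Pi$ multiplies the function
$\det(w,y_1)$ by $\chi(\gamma)^{\varepsilon}\det\rho_1(\gamma)$, which is a sixth root of unity.
Hence $\det(w,y_1)^6$ is a holomorphic function on $U$. By \eqref{orders} it is bounded near $T$
and tends to zero at the points of $D$. It therefore extends to a holomorphic function on $C$
which has a zero, and so it vanishes identically.

Since $y_1$ and $u$ have no zeros on $\tilde U$, it follows that $w=\psi\,u^{\varepsilon}y_1$ for
a unique holomorphic function $\psi$ on $\tilde U$. Such a product is equivariant for
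$\chi^{\varepsilon}\rho_1$ if and only if $\psi$ is a function on $U$. By \eqref{orders} it is
bounded near $P\in T$ if and only if $\psi$ is meromorphic at $P$ and
\[
\ord_P(\psi)+\mult_PD+\tfrac{\varepsilon}{6}\ord_P(G)\geq 0 .
\]
The first two terms are integers, so the third may be rounded down. This proves the claim.

\medskip
The divisors $E_i$ are reduced and disjoint. Hence \eqref{divisor} and \eqref{second} give
\begin{align*}
D+\bigl\lfloor\tfrac16\dv(G)\bigr\rfloor&=L,\\
D+\bigl\lfloor-\tfrac16\dv(G)\bigr\rfloor&=2D-L-E_1-E_2-E_3\sim M .
\end{align*}
By the claim, $B(\rho)\cong H^0(C,\OO_C(L))$ and $B(\bar\rho)\cong H^0(C,\OO_C(M))$. By
Lemma~\ref{hodge} the threefold $X=X_{\rho}$ satisfies (1) and (2) of Theorem~\ref{main}.

Finally, let $\gamma_1,\gamma_3\in\Pi$ be given by small positive loops around a point of $E_1$
and a point of $E_3$. They lie in the kernel of $\Pi\la\pi_1(C)$. Since $\varphi$ maps these two
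points into $\CC-\Sigma$, we have $\rho_1(\gamma_1)=\rho_1(\gamma_3)=1$. By \eqref{divisor},
$\rho(\gamma_1)=\zeta^2$ and $\rho(\gamma_3)=\zeta^3$. Hence
$\rho(\gamma_3\gamma_1^{-1})=\zeta$, and (3) follows from Lemma~\ref{fundamental}.
Theorem~\ref{main} is proved. \qed

\medskip
\noindent\textbf{Remark:} The proof exhibits the one-forms of Example~\ref{example} explicitly.
They are $\omega=\psi\,u\,y_1^{\top}dv$ with $\psi\in H^0(\PP^1,\OO(L))$, so any two of them have
wedge product zero. On a K\"ahler manifold two independent forms with this property are pulled
back from a curve, by the theorem of Castelnuovo and de Franchis. Here \eqref{y} gives
$\det(y,dy/dx)=-Q^{-1/2}$. Hence $\omega\wedge d\omega\neq 0$ whenever $\psi\neq0$, and the common
kernel of the forms is not even integrable.

\end{document}
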